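\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Jj}{{\cal J}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\bu}{{\rm b}}

\title{Dimensional reduction for even topological invariants \\ by means of an absorbing boundary layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schulz-Baldes and Toniolo showed that the Chern number of an even-dimensional insulator is minus the odd Chern number of the Cayley transform of its boundary Green matrix. This note gives a short proof. An imaginary potential on the outermost layer makes the half-space Hamiltonian invertible at the Fermi energy, and a linear deformation of this potential turns the Cayley transform into the unitary of the bulk-boundary correspondence. Periodicity, weak disorder and invertible hopping terms are not needed.
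\end{abstract}

\section{Introduction}

The bulk-boundary correspondence \cite{KRS,PS} computes the strong invariant of an even-dimensional insulator from a unitary operator on a half-space. Schulz-Baldes and Toniolo \cite{ST} found that this unitary can be replaced by an operator acting on the outermost layer alone, namely the Cayley transform of the boundary Green matrix. They consider perturbations $H=H_0+\lambda H_1$ of a Hamiltonian $H_0$ that is periodic along the boundary, with invertible hopping between the layers. The following statement contains their main result \cite[Theorem~1]{ST} and has none of these hypotheses. Definitions and sign conventions are collected in Section~\ref{sec-Setting}.

\begin{theo}
\label{theo-Main}
Consider a covariant nearest neighbor Hamiltonian $H$ on $\ell^2(\ZM^d,\CM^L)$, $d$ even, and a real $\mu$ at distance $\gamma>0$ from its spectrum. Let $P=\chi(H\leq\mu)$, let $a$ be the norm of the hopping between adjacent layers, and put $\delta_0=\gamma^2/(1+a^2)$. Write $\widehat{H}$ for the restriction of $H$ to $\ZM^{d-1}\times\NM$, $\Pi_1$ for the restriction map to the layer $\ZM^{d-1}\times\{1\}$, and
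$$
\widehat{G}^z\;=\;\Pi_1(\widehat{H}-z)^{-1}\Pi_1^*\;,
\qquad
\widehat{V}^z\;=\;(\widehat{G}^{z}-\imath\,\one)(\widehat{G}^{z}+\imath\,\one)^{-1}\;.
$$
Then for $0<\delta<\delta_0$ the operator $\widehat{V}^{\mu+\imath\delta}$ is invertible and
\begin{equation}
\label{eq-Main}
\Ch_d(P)\;=\;-\,\Ch_{d-1}(\widehat{V}^{\mu+\imath\delta})\;.
\end{equation}
As $\delta\downarrow0$ it converges in norm to a unitary $\widehat{V}^\mu$, for which \eqref{eq-Main} also holds.
\end{theo}

The proof in \cite{ST} appears to be the only earlier one in arbitrary even dimension. It truncates the half-space unitary to a wide strip, removes the singularities of the Cayley transform in the energy and the Bloch momenta, shrinks the strip to one layer with Schur complements, transfer matrices and M\"obius actions, and treats $\lambda H_1$ perturbatively. Here all of these steps are replaced by the study of
$$
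(\widehat{H}-z+\imath\Gamma)(\widehat{H}-z-\imath\Gamma)^{-1}
$$
for operators $\Gamma\geq0$ localized near the boundary. If $\Gamma$ is the projection onto the first layer, this quotient is triangular with diagonal entries $-\widehat{V}^z$ and $\one$. If $z=\mu$ and $\Gamma$ is a semicircle function of $\widehat{H}$, it is the half-space unitary. One inequality shows that it stays invertible on the segment between these two choices. The argument occupies Sections~\ref{sec-Absorb} and \ref{sec-Homotopy}. As in \cite{ST}, the bulk-boundary correspondence then gives \eqref{eq-Main}. A reader who grants that classical result can skip the appendix, where it is verified by a direct computation without $K$-theory.

\vspace{.2cm}

Several ingredients have precursors. The two-dimensional periodic case of \eqref{eq-Main} is essentially due to \cite{ASV}. The link between $\widehat{V}^z$ and the resolvent of a Hamiltonian with an imaginary boundary term is the Mahaux-Weidenm\"uller formula \cite{MW}, known in operator theory through Liv\v{s}ic's characteristic function. It was applied to boundary Green matrices of topological insulators in \cite{PBO}. That non-Hermitian boundary terms open a point gap for topological boundary states, with a winding number given by the bulk invariant, has been argued in the physics literature \cite{SGLK,NIOS}, see also \cite{HYK}. A different use of Cayley transforms for boundary classes is made in \cite{BKR}. What is added here is the invertibility criterion of Lemma~\ref{lem-Absorb} and the interpolation in $\Gamma$.

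\vspace{.2cm}

The scattering formula \cite[Theorem~2]{ST}, which has antecedents in \cite{BGO,FHA}, extends to the same class of Hamiltonians. This is shown in Section~\ref{sec-Scat}.

\begin{theo}
\label{theo-Scat}
In the situation of {\rm Theorem~\ref{theo-Main}}, let $R^z$ be the reflection matrix \eqref{eq-Refl} for perfectly conducting wires attached to the boundary. Then $\Ch_d(P)=-\,\Ch_{d-1}(R^{\mu+\imath\delta})$ for all sufficiently small $\delta\geq0$.
\end{theo}

\noindent {\bf Notations:} Throughout, $d=2m$ and $\NM=\{1,2,\ldots\}$. The $L\times L$ matrix element of an operator $A$ between the sites $x$ and $y$ is $A(x,y)$. The energy is shifted so that $\mu=0$.

\section{Dimensional reduction by absorption}
\label{sec-Reduction}

\subsection{The insulator and its Chern numbers}
\label{sec-Setting}

The framework is that of \cite{PS,ST}. Let $\Omega$ be a compact space with a $\ZM^d$-action $T$ and an invariant ergodic probability measure $\PM$, whose expectation is written $\EM$. A family $A=(A_\omega)_{\omega\in\Omega}$ with matrix elements continuous in $\omega$ is covariant if the (possibly magnetic) translation by $x$ conjugates $A_\omega$ into $A_{T^x\omega}$. Each family is viewed as a single operator on $L^2(\Omega,\PM)\otimes\ell^2(\ZM^d,\CM^L)$, and likewise on the half-space. Thus the spectrum of $H$ is its almost sure spectrum. The compression of $A$ to $\ZM^{d-1}\times\NM$ is denoted by $\widehat{A}$.

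\vspace{.2cm}

Let $\Aa_d^\infty$ consist of the covariant families $A$, and $\Ee_d^\infty$ of the half-space families $E$ covariant along the boundary, which for every $k$ obey, uniformly in $\omega$,
\begin{equation}
\label{eq-Decay}
\|A(x,y)\|\,\leq\, C_k\,(1+|x-y|)^{-k}\;,
\qquad
\|E(x,y)\|\,\leq\, C_k\,(x_d+y_d+|x-y|)^{-k}\;.
\end{equation}
Since $\widehat{A}\widehat{B}-\widehat{AB}\in\Ee_d^\infty$, the sums $S=\widehat{A}+E$ form an algebra $\widehat{\Aa}_d^\infty$ with ideal $\Ee_d^\infty$. Passing to the bulk part $S_\bu=A$ is a $*$-homomorphism, and the norm closures form the usual exact sequence of C$^*$-algebras
$$
0\;\to\;\Ee_d\;\to\;\widehat{\Aa}_d\;\to\;\Aa_d\;\to\;0\;.
$$
The algebras $\Aa_d^\infty$ and $\widehat{\Aa}_d^\infty$ are stable under inversion and holomorphic functional calculus (see Appendix~\ref{app-BBC}). In particular, $P\in\Aa_d^\infty$. The derivations and traces are
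$$
\partial_jA=\imath[A,X_j]\;,
\qquad
\Tt(A)=\EM\,\Tr\,A(0,0)\;,
\qquad
\widehat{\Tt}(E)=\sum_{x\in\{0\}\times\NM}\EM\,\Tr\,E(x,x)\;,
$$
with $X_j$ the position operators. The Chern numbers of $P$ and of an invertible $U\in\one+\Ee_d^\infty$ are
\begin{align}
\Ch_d(P)
&\;=\;
\frac{(2\pi\imath)^m}{m!}\sum_{\sigma\in S_d}(-1)^\sigma\;
\Tt\big(P\,\partial_{\sigma(1)}P\cdots\partial_{\sigma(d)}P\big)\;,
\label{eq-Even}
\\
\Ch_{d-1}(U)
&\;=\;
\frac{\imath(-\imath\pi)^{m-1}}{(d-1)!!}\sum_{\sigma\in S_{d-1}}(-1)^\sigma\;
\widehat{\Tt}\Big(\prod_{j=1}^{d-1}U^{-1}\partial_{\sigma(j)}U\Big)\;.
\label{eq-Odd}
\end{align}
An operator $V$ on the first layer is identified with $V\oplus\one$ on the half-space.

\vspace{.2cm}

The sign in \eqref{eq-Odd} needs a comment. If the product is replaced by the alternating one $U^{-1}\partial U\,\partial U^{-1}\cdots\partial U$ of a cyclic pairing, the factor $(-\imath\pi)^{m-1}$ becomes $(\imath\pi)^{m-1}$. The arXiv version of \cite{ST} prints the latter factor in front of the non-alternating product. Appendix~\ref{app-BBC} shows that \eqref{eq-Odd} is the normalization in which the bulk-boundary correspondence has the sign used in \cite{ST}. With the printed constant, that correspondence and \eqref{eq-Main} both acquire the factor $(-1)^{m-1}$.

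\vspace{.2cm}

Finally, a nearest neighbor Hamiltonian acts on the layer components $\phi_n$ of a vector $\phi$ by
\begin{equation}
\label{eq-Jacobi}
(H\phi)_n\;=\;A_{n+1}\phi_{n+1}+B_n\phi_n+A_n^*\phi_{n-1}\;,
\end{equation}
and $a=\|A_1\|$. The projection onto the first layer is $Q=\Pi_1^*\Pi_1\in\Ee_d^\infty$.

\subsection{The bulk-boundary formula}

Write $U\sim U'$ if $U$ and $U'$ are joined by a norm continuous path of invertibles in $\one+\Ee_d$. If $\widetilde{P}\in\widehat{\Aa}_d$ is selfadjoint with bulk part $P$, then $e^{2\pi\imath\widetilde{P}}\in\one+\Ee_d$. Such lifts form a convex set containing $\widehat{P}$, so that
\begin{equation}
\label{eq-Lifts}
e^{2\pi\imath\widetilde{P}}\;\sim\;e^{2\pi\imath\widehat{P}}\;.
\end{equation}
In the convention of \cite{PS,ST}, these unitaries represent the class $-\Exp[P]_0\in K_1(\Ee_d)$. The bulk-boundary correspondence is needed in the following form.

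\begin{theo}[\cite{KRS,PS}]
\label{theo-BBC}
If $U\in\one+\Ee_d^\infty$ and $U\sim e^{2\pi\imath\widehat{P}}$, then $\Ch_d(P)=-\,\Ch_{d-1}(U)$.
\end{theo}

\subsection{Invertibility in the presence of an absorbing layer}
\label{sec-Absorb}

A state that vanishes on the first layer does not notice the boundary, and so its energy cannot lie in the bulk gap. Hence an imaginary potential on that layer acts on all boundary states. The next lemma makes this quantitative.

\begin{lemma}
\label{lem-Absorb}
Suppose that $\Gamma=\Gamma^*\in\Ee_d$ satisfies $\Gamma^2+a^2Q\leq C\,\Gamma$ for some $C>0$. Then both operators $\widehat{H}-\imath\delta\pm\imath\Gamma$ are invertible for all real $\delta$ with $|\delta|<\gamma^2/C$.
\end{lemma}

\noindent {\bf Proof.} Extend a half-space vector $\phi$ by zero. By \eqref{eq-Jacobi}, $H\phi$ consists of $\widehat{H}\phi$ and of the component $A_1\phi_1$ on the layer $0$. Therefore
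\begin{equation}
\label{eq-Gap}
\gamma^2\|\phi\|^2\;\leq\;\|(H-\imath\delta)\phi\|^2\;\leq\;\|(\widehat{H}-\imath\delta)\phi\|^2+a^2\|Q\phi\|^2\;.
\end{equation}
The adjoint of $S=\widehat{H}-\imath\delta\pm\imath\Gamma$ is of the same form, so it suffices to show that $S$ is bounded below. Suppose that $S\psi_k\to0$ for unit vectors $\psi_k$. The imaginary part of $\langle\psi_k,S\psi_k\rangle$ gives $\langle\psi_k,\Gamma\psi_k\rangle\to\pm\delta$. Moreover $\|(\widehat{H}-\imath\delta)\psi_k\|=\|\Gamma\psi_k\|+o(1)$. Now \eqref{eq-Gap} yields
$$
\gamma^2\;\leq\;\langle\psi_k,(\Gamma^2+a^2Q)\psi_k\rangle+o(1)\;\leq\;C\,|\delta|+o(1)\;,
$$
contrary to the hypothesis.
\hfill $\Box$

\subsection{From the Cayley transform to the exponential map}
\label{sec-Homotopy}

Together with Theorem~\ref{theo-BBC}, the following result proves Theorem~\ref{theo-Main}. It also contains the identity $\Exp[P]_0=-[\widehat{V}^{\imath\delta}]_1$ of \cite{ST}.

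\begin{theo}
\label{theo-Homotopy}
The norm limit $\widehat{V}^0=\lim_{\delta\to0}\widehat{V}^{\imath\delta}$ exists and is unitary. For $0\leq\delta<\delta_0$, the operator $\widehat{V}^{\imath\delta}$ is an invertible element of $\one+\Ee_d^\infty$ and $\widehat{V}^{\imath\delta}\sim e^{2\pi\imath\widehat{P}}$.
\end{theo}

\noindent {\bf Proof.} Whenever $\Gamma\in\Ee_d$ and both operators $\widehat{H}-\imath\delta\pm\imath\Gamma$ are invertible,
\begin{equation}
\label{eq-W}
W(\delta,\Gamma)
\;=\;(\widehat{H}-\imath\delta+\imath\Gamma)(\widehat{H}-\imath\delta-\imath\Gamma)^{-1}
\;=\;\one+2\imath\,\Gamma\,(\widehat{H}-\imath\delta-\imath\Gamma)^{-1}
\end{equation}
is an invertible element of $\one+\Ee_d$, and it is norm continuous in $(\delta,\Gamma)$.

\vspace{.2cm}

\noindent {\it The first layer.} Lemma~\ref{lem-Absorb} applies to $\Gamma=Q$ with $C=1+a^2$. Hence $W(\delta,Q)$ is defined for $|\delta|<\delta_0$, and it lies in $\one+\Ee_d^\infty$. In block form with respect to $Q$ and $\one-Q$, one has for $0<|\delta|<\delta_0$
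$$
(\widehat{H}-\imath\delta\pm\imath Q)(\widehat{H}-\imath\delta)^{-1}
\;=\;\one\pm\imath\,Q(\widehat{H}-\imath\delta)^{-1}
\;=\;\begin{pmatrix}\one\pm\imath\,\widehat{G}^{\imath\delta}&*\\0&\one\end{pmatrix}\;.
$$
So $\one\pm\imath\,\widehat{G}^{\imath\delta}$ are both invertible, and the quotient of the two matrices is
$$
W(\delta,Q)\;=\;\begin{pmatrix}-\widehat{V}^{\imath\delta}&*\\0&\one\end{pmatrix}\;.
$$
The left side is continuous at $\delta=0$. Thus $\widehat{V}^0$ exists and satisfies the same identity, and it is unitary because $(\widehat{V}^{\imath\delta})^*=(\widehat{V}^{-\imath\delta})^{-1}$. Scaling the off-diagonal entry to zero and rotating the scalar $-1$ to $1$ preserves invertibility. Consequently, for $0\leq\delta<\delta_0$,
$$
\widehat{V}^{\imath\delta}\;\sim\;W(\delta,Q)\;\sim\;W(0,Q)\;.
$$

\noindent {\it The semicircle.} Let $g(x)=\max\{\gamma^2-x^2,0\}^{1/2}$. As $g(H)=0$, one has $g(\widehat{H})\in\Ee_d$. In polar form,
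$$
x\pm\imath\,g(x)\;=\;\max\{|x|,\gamma\}\;e^{\pm\imath\pi p(x)}\;,
$$
where $p:\RM\to[0,1]$ is continuous, equal to $1$ for $x\leq-\gamma$ and to $0$ for $x\geq\gamma$. Hence $\widehat{H}\pm\imath\,g(\widehat{H})$ are invertible, and $p(\widehat{H})$ has bulk part $p(H)=P$. By \eqref{eq-Lifts},
$$
W(0,g(\widehat{H}))\;=\;e^{2\pi\imath\,p(\widehat{H})}\;\sim\;e^{2\pi\imath\widehat{P}}\;.
$$

\noindent {\it The segment between them.} Put $\Gamma_t=(1-t)\,Q+t\,g(\widehat{H})$. For $0\leq t<1$ one has $\Gamma_t\geq(1-t)Q\geq0$, so Lemma~\ref{lem-Absorb} applies at $\delta=0$ with $C=\|\Gamma_t\|+a^2/(1-t)$. The case $t=1$ has just been treated. Thus $t\in[0,1]\mapsto W(0,\Gamma_t)$ is a continuous path of invertibles, and $W(0,Q)\sim W(0,g(\widehat{H}))$.
\hfill $\Box$

\vspace{.2cm}

Some restriction on $\delta$ is necessary when $\Ch_d(P)\neq0$, since $\widehat{V}^{\imath\delta}\to-\one$ as $\delta\to\infty$. The nearest neighbor condition entered only through \eqref{eq-Gap}. For a Hamiltonian of range $N$ the proof is unchanged if $\Pi_1$ is replaced by the restriction to the first $N$ layers and $a$ by $\|H\|$.

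\section{Reflection from the insulator}
\label{sec-Scat}

In the scattering set-up of \cite{ST}, identical perfectly conducting wires are attached to the boundary sites. Matching wave functions leads there to a M\"obius transform of $\widehat{V}^z$, which serves as the definition of the reflection matrix for complex $z$ near the Fermi energy:
\begin{equation}
\label{eq-Refl}
R^z\;=\;(M^z_{11}\widehat{V}^z+M^z_{12})(M^z_{21}\widehat{V}^z+M^z_{22})^{-1}\;.
\end{equation}
The $L\times L$ matrices $M^z_{ij}$ depend on the wire only and are continuous in $z$. For real $z$, the block matrix $M^z$ satisfies $M^z\Jj(M^z)^*=\Jj$ with $\Jj={\rm diag}(\one,-\one)$. Once $\widehat{V}^0$ is known to be unitary, the deformation used in \cite{ST} for periodic systems applies in general.

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-Scat}. Let $M=M^0$. From $M_{11}M_{11}^*=\one+M_{12}M_{12}^*$ it follows that $M_{11}$ is invertible and $\|M_{11}^{-1}M_{12}\|<1$. In the same way $\|M_{22}^{-1}M_{21}\|<1$. Hence
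$$
t\in[0,1]\;\mapsto\;(M_{11}\widehat{V}^0+tM_{12})(tM_{21}\widehat{V}^0+M_{22})^{-1}
$$
is a path of invertibles. As ${\rm GL}(L,\CM)$ is connected, $R^0\sim M_{11}\widehat{V}^0M_{22}^{-1}\sim\widehat{V}^0$. By continuity, $R^{\imath\delta}\sim R^0$ for small $\delta$. Now apply Theorems~\ref{theo-Homotopy} and \ref{theo-BBC}.
\hfill $\Box$

\appendix

\section{Direct proof of the bulk-boundary formula}
\label{app-BBC}

This appendix proves Theorem~\ref{theo-BBC}. The method is to regularize the winding number and to compute its variation from the bulk part. It is borrowed from the theory of divisor flows \cite{Mel,LMP}, and a related argument in physics is \cite{EG}.

\vspace{.2cm}

\noindent {\it Smoothness.} The first bound in \eqref{eq-Decay} holds for all $k$ exactly when all iterated derivatives are bounded. This property passes to inverses, on $\ZM^d$ and on the half-space, by $\partial_jS^{-1}=-S^{-1}(\partial_jS)S^{-1}$. If $S=\widehat{A}+E\in\widehat{\Aa}_d^\infty$ is invertible, then so is $A$, and $E'=\one-S\widehat{A^{-1}}$ lies in $\Ee_d^\infty$. Hence so does $S^{-1}E'$, and $S^{-1}=\widehat{A^{-1}}+S^{-1}E'\in\widehat{\Aa}_d^\infty$. The constants $C_k$ of $S^{-1}$ are controlled by those of $S$ and by $\|S^{-1}\|$. So, in the topology given by the best constants $C_k$, inverses of differentiable paths are differentiable and Cauchy integrals converge.

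\vspace{.2cm}

\noindent {\it A regularized trace.} Put $\tau(\widehat{A}+E)=\widehat{\Tt}(E)$. Then for $S,S'\in\widehat{\Aa}_d^\infty$
\begin{equation}
\label{eq-Defect}
\tau([S,S'])\;=\;-\,\imath\,\Tt\big((\partial_dS_\bu)\,S'_\bu\big)\;.
\end{equation}
If one factor lies in $\Ee_d^\infty$, both sides vanish, the left one by covariance along the boundary and Fubini's theorem. It remains to take $S=\widehat{A}$ and $S'=\widehat{B}$. By covariance, $\EM\,\Tr(A(x,y)B(y,x))$ is a function $c(y-x)$. Counting the pairs $x,y$ separated by the boundary gives
$$
\tau(\widehat{A}\widehat{B})\;=\;-\sum_{r_d<0}|r_d|\,c(r)\;,
\qquad
\tau(\widehat{B}\widehat{A})\;=\;-\sum_{r_d>0}r_d\,c(r)\;,
$$
with sums over $r\in\ZM^d$. The difference is $\sum_rr_d\,c(r)=-\imath\,\Tt((\partial_dA)B)$.

\vspace{.2cm}

\noindent {\it Variation of the winding number.} Adjoin anticommuting symbols $e_1,\ldots,e_{d-1}$ and set $D=\sum_{j<d}e_j\partial_j$. On a form of top degree, $\tau$ and $\Tt$ are evaluated on the coefficient of $e_1\cdots e_{d-1}$. Derivatives have vanishing diagonal matrix elements, so $\tau\circ D=0$. For a differentiable path $u_t$ of invertibles in $\widehat{\Aa}_d^\infty$ let $\theta=u^{-1}Du$ and $\xi=u^{-1}\dot{u}$. Then $D\theta=-\theta^2$ and $\dot{\theta}=D\xi+[\theta,\xi]$, whence
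$$
\theta^k\,\dot{\theta}\,\theta^l\;=\;
\begin{cases}
-\,D(\theta^k\xi\theta^l)\;,&k,l\mbox{ odd}\;,\\
D(\theta^k\xi\theta^l)+[\theta,\theta^k\xi\theta^l]\;,&k,l\mbox{ even}\;.
\end{cases}
$$
As $\theta^k\xi\theta^l$ has even degree, \eqref{eq-Defect} applies to the commutator. Summing over $k+l=d-2$,
\begin{equation}
\label{eq-Variation}
\partial_t\,\tau(\theta^{d-1})\;=\;-\,\imath\sum_{j=0}^{m-1}\Tt\big((\partial_d\theta_\bu)\,\theta_\bu^{2j}\,\xi_\bu\,\theta_\bu^{d-2-2j}\big)\;.
\end{equation}
For a path in $\one+\Ee_d^\infty$ the right side vanishes and $\tau(\theta^{d-1})$ is the sum in \eqref{eq-Odd}. A continuous path of invertibles in $\one+\Ee_d$ with endpoints in $\one+\Ee_d^\infty$ can be replaced by a polygon of invertibles in the dense subset $\one+\Ee_d^\infty$. So $\Ch_{d-1}$ is invariant under $\sim$, and only $U=e^{2\pi\imath\widehat{P}}$ has to be considered.

\vspace{.2cm}

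\noindent {\it Evaluation.} Take $u_t=e^{2\pi\imath t\widehat{P}}$ for $t\in[0,1]$, and write $w=e^{2\pi\imath t}$ and $s=|1-w|^2$. The bulk part of $u_t$ is $\one+(w-1)P$. Using $P\,\partial_jP=\partial_jP\,(\one-P)$ one finds
$$
\xi_\bu=2\pi\imath\,P\;,
\qquad
\theta_\bu=\big((w-1)(\one-P)+(1-\overline{w})P\big)DP\;,
\qquad
\theta_\bu^2=-\,s\,(DP)^2\;,
$$
and $(DP)^2$ commutes with $P$. Applying $\partial_d$ to $P\theta_\bu P=0$ gives
$$
P(\partial_d\theta_\bu)P\;=\;(1-w)\,P\,\partial_dP\,DP\;-\;(1-\overline{w})\,P\,DP\,\partial_dP\;.
$$
With $I=\Tt(P\,\partial_dP\,(DP)^{d-1})$ and $I'=\Tt(P\,DP\,\partial_dP\,(DP)^{d-2})$, equation \eqref{eq-Variation} becomes
$$
\partial_t\,\tau(\theta^{d-1})\;=\;2\pi m\,(-s)^{m-1}\big((1-w)I-(1-\overline{w})I'\big)\;.
$$
In the integral over $t$, the symmetry $t\mapsto1-t$ allows one to replace $1-w$ and $1-\overline{w}$ by their real part $s/2$. Since $\theta=0$ at $t=0$ and $\int_0^1s^m\,dt=\binom{2m}{m}=2^m(d-1)!!/m!$,
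$$
\Ch_{d-1}(e^{2\pi\imath\widehat{P}})
\;=\;\frac{\imath(-\imath\pi)^{m-1}}{(d-1)!!}\;(-1)^m\,\pi\binom{2m}{m}\,m\,(I'-I)
\;=\;-\,\frac{(2\pi\imath)^m}{m!}\;m\,(I'-I)\;.
$$
On the other hand, sorting the sum in \eqref{eq-Even} by the position of $\partial_d$ and moving factors $(DP)^2$ around the trace shows that this sum equals
$$
\sum_{k=0}^{d-1}(-1)^{k+1}\,\Tt\big(P\,(DP)^k\,\partial_dP\,(DP)^{d-1-k}\big)\;=\;m\,(I'-I)\;.
$$
Therefore $\Ch_{d-1}(e^{2\pi\imath\widehat{P}})=-\,\Ch_d(P)$.
\hfill $\Box$

\end{document}
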